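\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Graphs whose small real chromatic roots are integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph assembled from cliques joined by matchings of size $k$, with arbitrary further edges, has no non-integer real chromatic root below $(\rho-o(1))\sqrt k$, where $\rho=3.0177\ldots$. The constant is best possible: above this threshold, the real chromatic roots of $k$-connected graphs of this kind are dense outside exponentially small neighbourhoods of the integers. We deduce that for graphs of bounded independence number, high connectivity alone removes all non-integer chromatic roots from any given bounded interval.
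\end{abstract}

\section{Introduction}

For a simple graph $G$, let $P(G,x)$ denote its {\em chromatic polynomial}, whose value at a positive integer $x$ is the number of proper colourings of $G$ from a palette of $x$ colours. The zeros of $P(G,x)$ are the {\em chromatic roots} of $G$, and Jackson's survey \cite{J03} is a good guide to their theory. When $G$ is unrestricted, the real chromatic roots have a sharp threshold.

\begin{theorem}[Jackson \cite{J93}, Thomassen \cite{T97}]\label{classical}
The only real chromatic roots in $(-\infty,32/27]$ are $0$ and $1$, and real chromatic roots are dense in $[32/27,\infty)$. \qed
\end{theorem}

Qin \& Zhang \cite{QZ} have recently determined exactly which numbers occur. Much less is understood about how the threshold moves when $G$ is required to be well connected. Jackson conjectured that among 3-connected graphs, only the bipartite graphs of odd order have chromatic roots in $(1,2)$. Royle \cite{R} disproved this, and asked which classes of graphs do avoid that interval. Hamiltonicity and a form of toughness were proposed by Thomassen \cite{T96} and by Dong \& Koh \cite{DK06} respectively.

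The same question can be asked of every interval between consecutive integers. Joining the blocks of Thomassen's graphs to $K_{k-2}$ shows that the real chromatic roots of $k$-connected graphs are dense in $[k-2+32/27,\infty)$. In the other direction, the result closest to ours is the following, where a {\em $k$-tree} is a graph built from $K_k$ by repeatedly joining a new vertex to a clique of size $k$.

\begin{theorem}[Dong \& Koh \cite{DK04}]\label{ktree}
A graph with a spanning $k$-tree has no non-integer chromatic root in $(0,k)$. \qed
\end{theorem}

Both statements place the threshold near $k$. However, Theorem~\ref{ktree} does not reach even $(1,2)$ for two large cliques joined by a perfect matching, because this graph has no spanning 2-tree.

In this paper we allow cliques to be attached by matchings, and find that the threshold is then of order $\sqrt k$. Let $\rho=3.0177\ldots$ be the positive solution of
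\[
\rho\,\operatorname{arsinh}(\rho/2)=\sqrt{\rho^2+4}.
\]
We define a class of graphs, called $k$-thick, which is closed under adding edges and contains the Cartesian product $G\,\square\,K_k$ for every connected graph $G$. We show that $k$-thick graphs have no non-integer real chromatic roots below $(\rho-o(1))\sqrt k$ (Theorem~\ref{main}). Above $(\rho+\varepsilon)\sqrt k$ their real chromatic roots are dense, except possibly very close to the integers (Theorem~\ref{dense}). The graphs in the second result are $k$-connected, so it also limits what connectivity can achieve in general. We then give two families in which a connectivity hypothesis, independent of the order of the graph, excludes non-integer roots from any prescribed bounded interval (Theorem~\ref{conn}). Our positive results need large cliques, and we leave the case of arbitrary $k$-connected graphs as a conjecture.

\section{A chromatic-root-free range}

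We begin with the prism $K_2\,\square\,K_p$, which turns out to govern the whole problem. Write $(x)_r=x(x-1)\cdots(x-r+1)$ and $Q(G,x)=(-1)^{|V(G)|}P(G,x)$, and define the entire function
\[
T_p(x)=\sum_{i=0}^p\binom pi\frac1{\Gamma(i-x)}.
\]
Suppose that $p$ vertices of a clique of size $N$ are each forbidden one colour, and that these $p$ colours are distinct. By inclusion--exclusion, the number of colourings of the clique is the polynomial
\begin{equation}\label{clique}
\sum_{i=0}^p(-1)^i\binom pi(x-i)_{N-i}=(-1)^N\,\Gamma(N-x)\,T_p(x).
\end{equation}
In particular, the chromatic polynomial of the prism is $\Gamma(p-x)^2\,T_p(x)/\Gamma(-x)$.

Clearly $T_p(x)>0$ for $x<0$. Let $\sigma_p$ be the largest number in $[0,p]$ such that $T_p$ is positive on $(-\infty,\sigma_p)$. Pascal's rule gives
\begin{equation}\label{pascal}
T_{p+1}(x)=T_p(x)+T_p(x-1),
\end{equation}
and so $\sigma_p$ is non-decreasing in $p$. We put $\sigma_p=0$ for $p<0$, and define
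\[
\tau_k=\min\{\,s+\sigma_{k-2s}: s=0,1,2,\ldots\}.
\]
For example $\sigma_0=0$, $\sigma_1=1$, $\sigma_2=2$, and $\sigma_3\approx2.453$ is the real zero of $x^3-6x^2+14x-13$. Hence $\tau_3=2$.

Now let $X$ and $W$ be disjoint sets of vertices in a graph. We say that $X$ is {\em $k$-attached} to $W$ if $X$ is a non-empty clique and there are cliques $L,Y\subseteq W$ such that
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] $|L|+|Y|=k$;
\item[(b)] every vertex of $L$ is adjacent to every vertex of $X$;
\item[(c)] there is a matching of $Y\setminus L$ into $X$.
\end{enumerate}
The cliques $L$ and $Y$ may overlap, and either may be empty. The principal case is $L=\emptyset$, where two cliques are joined by a matching of size $k$. The extra generality is needed for induction.

A graph is {\em $k$-thick} if its vertex set has a partition $X_0,X_1,\ldots,X_m$ in which $X_0$ is a clique of size at least $k$ and each later $X_i$ is $k$-attached to $X_0\cup\cdots\cup X_{i-1}$. No restriction is placed on the remaining edges. Our main result is the following.

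\begin{theorem}\label{main}
The real chromatic roots of a $k$-thick graph in $(-\infty,\tau_k)$ are precisely the non-negative integers in that interval, and each of them is simple. Moreover
\[
\tau_k=(\rho+o(1))\sqrt k\qquad\text{as }k\to\infty.
\]
\end{theorem}

Thus 3-thick graphs already have no chromatic roots in $(1,2)$. Since the join of $K_k$ with any graph is $k$-thick, Sokal's theorem \cite{S} shows that the complex chromatic roots of $k$-thick graphs are dense in the plane, so the result is confined to the real line.

We prove the first assertion in this section. Deleting an edge may destroy thickness, but identifying vertices does not. (Parallel edges are always suppressed.)

\begin{lemma}\label{identify}
The graph obtained from a $k$-thick graph by identifying two non-adjacent vertices is $k$-thick.
\end{lemma}

\begin{proof}
The two vertices lie in different parts, say $u\in X_a$ and $v\in X_b$ with $a<b$. Call the new vertex $u$, keep it in $X_a$, and remove $v$ from $X_b$, discarding this part if it becomes empty. Every clique maps to a clique of the same size, and no vertex moves to a later part. So the parts other than $X_b$ still satisfy the definition.

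Let $L$ and $Y$ be the cliques attaching $X_b$. If $v$ is not used by the matching in (c), then they also attach $X_b\setminus\{v\}$. Otherwise let $y\in Y\setminus L$ be matched to $v$. As $u$ and $v$ were non-adjacent, we have $u\notin L$. After the identification, $u$ is adjacent to all of $L$ and all of $X_b\setminus\{v\}$. Hence the cliques $L\cup\{u\}$ and $Y\setminus\{y\}$ attach $X_b\setminus\{v\}$.
\end{proof}

We therefore look for a recurrence that removes an entire clique, and changes the rest of the graph only by adding edges and identifying vertices. We use the rook expansion, which is familiar for graphs covered by two cliques (see Bohn \cite{Bo}). Its terms have mixed signs, and the point is to sum over the attaching matching before considering signs.

\begin{lemma}\label{remove}
Suppose that $X$ is $k$-attached to $V(G)\setminus X$, and let $H=G-X$. Then $Q(G,x)$ is a non-empty finite sum
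\[
Q(G,x)=\sum_\nu a_\nu(x)\,Q(H_\nu,x),
\]
where each $H_\nu$ is obtained from $H$ by adding edges and identifying non-adjacent vertices, and each $a_\nu$ is a polynomial that is positive on $(-\infty,\tau_k)$.
\end{lemma}

\begin{proof}
Let $N=|X|$ and $\ell=|L|$. Write $Y\setminus L=\{y_1,\ldots,y_p\}$, with $y_i$ matched to $v_i\in X$, and note that $N\ge p\ge k-2\ell$. For each $v\in X$ fix an ordering of its neighbours in $H$, in which $y_i$ comes first when $v=v_i$.

Let $x$ be a large integer and $c$ a proper $x$-colouring of $H$. An extension of $c$ to $G$ is an injection from $X$ to the $x-\ell$ colours outside $c(L)$ that avoids every {\em forbidden cell} $(v,\gamma)$, where $\gamma\notin c(L)$ is the colour of a neighbour of $v$ in $H$. A {\em placement} is a set of forbidden cells with distinct vertices and distinct colours. By inclusion--exclusion, the number of extensions is
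\begin{equation}\label{rook}
\sum_{R}(-1)^{|R|}(x-\ell-|R|)_{N-|R|},
\end{equation}
where $R$ ranges over the placements.

Represent the forbidden cell $(v,\gamma)$ by the edge $vw$, where $w$ is the first neighbour of $v$ with colour $\gamma$. Call the cell {\em diagonal} if this edge is one of the $v_iy_i$. The non-diagonal cells of a placement are represented by a matching $M$ between $X$ and $V(H)\setminus L$ that contains no edge $v_iy_i$.

Fix such a matching $M$, with $j$ edges. Let $U$ consist of $L$ and the ends of $M$ in $H$. Form $H_M$ from $H$ by making $U$ a clique and, for each $vw\in M$, joining $w$ to all the neighbours of $v$ that precede it. Then $M$ represents a placement for $c$ if and only if $c$ is a proper colouring of $H_M$. Let
\[
I=\{\,i: v_i\text{ is not covered by }M\text{ and }y_i\notin U\,\},
\]
so that $|I|\ge p-2j$. The colours $c(y_i)$ are distinct because $Y$ is a clique. Hence the ways of adding diagonal cells to $M$ correspond to the sets $D\subseteq I$ such that $c(y_i)\notin c(U)$ for all $i\in D$. Since $c$ is injective on $U$, the indicator of this condition is
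\[
\prod_{i\in D}\Bigl(1-\sum_{u\in U}[c(y_i)=c(u)]\Bigr)
=\sum_{E\subseteq D}\ \sum_{g:E\to U}(-1)^{|E|}\prod_{i\in E}[c(y_i)=c(g(i))].
\]
A term on the right vanishes unless $g$ is injective and each $y_i$, for $i\in E$, is non-adjacent to $g(i)$ in $H_M$. In that case the $h=|E|$ pairs $\{y_i,g(i)\}$ are disjoint. Identifying each pair in $H_M$ gives a graph $H_{M,g}$ on $|V(G)|-N-h$ vertices, and summing the product over the proper colourings of $H_M$ gives $P(H_{M,g},x)$.

Now sum (\ref{rook}) over all $c$, and collect the terms with given $M$ and $g$. What remains is the sum over the sets $D$ with $E\subseteq D\subseteq I$. Putting $s=\ell+j+h$, we find that the coefficient of $(-1)^hP(H_{M,g},x)$ is
\[
\sum_{i}\binom{|I|-h}{i}(-1)^{j+h+i}(x-s-i)_{N-j-h-i}
=(-1)^N\,\Gamma(N+\ell-x)\,T_{|I|-h}(x-s)
\]
by (\ref{clique}). Therefore
\begin{equation}\label{recurrence}
Q(G,x)=\sum_{M,g}\Gamma(N+\ell-x)\,T_{|I|-h}(x-s)\,Q(H_{M,g},x).
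\end{equation}
The coefficients are polynomials, so this holds for all $x$. The sum is non-empty because $M$ and $g$ may both be empty.

Finally, let $x<\tau_k$. As $|I|-h\ge k-2\ell-2j-h\ge k-2s$, we have
\[
x-s<\sigma_{k-2s}\le\sigma_{|I|-h},
\]
and so $T_{|I|-h}(x-s)>0$. Also $x<\ell+\sigma_{k-2\ell}\le\ell+\sigma_p\le\ell+N$, and so $\Gamma(N+\ell-x)$ is finite and positive.
\end{proof}

We claim that every $k$-thick graph $G$ satisfies
\[
Q(G,x)=\frac{A_G(x)}{\Gamma(-x)}
\]
for some function $A_G$ that is continuous and positive on $(-\infty,\tau_k)$. If the partition has just one part, then $G=K_N$ with $N\ge k\ge\tau_k$, and we take $A_G(x)=\Gamma(N-x)$. Otherwise apply Lemma~\ref{remove} to the last part. Each $H_\nu$ is $k$-thick by Lemma~\ref{identify} and has fewer vertices than $G$, so the claim follows by induction. The zeros of $1/\Gamma(-x)$ are the non-negative integers and they are all simple, which proves the first assertion of Theorem~\ref{main}.

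\section{Locating the threshold}

The sum defining $T_p(x)$ involves heavy cancellation, so we first split it into two parts that can be estimated separately. Define
\[
U_p(x)=\int_1^\infty y^x\Bigl(1-\frac1y\Bigr)^pe^{-y}\,dy,\qquad
V_p(x)=\frac1{e\,\Gamma(p-x)}\sum_{j=0}^\infty\frac{(p+j)!}{j!\,\Gamma(x+j+2)}.
\]
Both functions are entire, and both are positive for $0\le x<p$.

\begin{lemma}\label{split}
For all $x$ we have
\[
T_p(x)=V_p(x)-\frac{\sin\pi x}{\pi}\,U_p(x).
\]
\end{lemma}

\begin{proof}
By analytic continuation we may assume that $x>p$. The reflection formula gives
\begin{equation}\label{reflect}
\frac1{\Gamma(i-x)}=-(-1)^i\,\frac{\sin\pi x}{\pi}\,\Gamma(x+1-i),
\end{equation}
and hence
\[
T_p(x)=-\frac{\sin\pi x}{\pi}\int_0^\infty y^x\Bigl(1-\frac1y\Bigr)^pe^{-y}\,dy.
\]
On $(0,1)$ write $e^{-y}=e^{-1}\sum_j(1-y)^j/j!$ and evaluate the resulting beta integrals. This part of the integral equals
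\[
\frac{(-1)^p\,\Gamma(x+1-p)}{e}\sum_{j=0}^\infty\frac{(p+j)!}{j!\,\Gamma(x+j+2)},
\]
and so by (\ref{reflect}) with $i=p$ it contributes $V_p(x)$.
\end{proof}

For $c\ge0$, let $u=(c+\sqrt{c^2+4})/2$, so that $u-1/u=c$. The function
\[
\phi(w)=c\log w-w-1/w
\]
increases on $(0,u]$ and decreases on $[u,\infty)$, and its maximum value is
\[
f(c)=\phi(u)=c\,\operatorname{arsinh}(c/2)-\sqrt{c^2+4}.
\]
Since $f(0)=-2$ and $f'(c)=\operatorname{arsinh}(c/2)$, the function $f$ is strictly increasing, and its only zero is $\rho$.

\begin{lemma}\label{asymptotic}
Let $r=\sqrt p$ and $x=cr$. Then as $p\to\infty$, uniformly for $0\le c\le4$,
\begin{align*}
\log U_p(x)&=x\log r+rf(c)+O(\log p),\\
\log V_p(x)&=x\log r-rf(c)+O(\log p).
\end{align*}
\end{lemma}

\begin{proof}
Using $(1-1/y)^p\le e^{-p/y}$ and substituting $y=rw$, we obtain
\[
U_p(x)\le r^{x+1}\int_0^\infty e^{r\phi(w)}\,dw\le r^{x+1}e^{(r-1)f(c)}\int_0^\infty e^{\phi(w)}\,dw,
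\]
and the last integral is bounded. For $ru\le y\le ru+1$ we have $p\log(1-1/y)=-p/y+O(1)$ and $r\phi(y/r)=rf(c)+O(1)$. Restricting the integral to this interval gives the corresponding lower bound.

Now let $t_j$ be the term with index $j$ in $V_p(x)$, including the factor outside the sum. For $j\ge2r$ and large $p$,
\[
\frac{t_{j+1}}{t_j}=\frac{p+j+1}{(j+1)(x+j+2)}\le\frac12,
\]
so it is enough to estimate the largest term with $j=wr\le3r$. In this range $(p+j)!/\Gamma(p-x)=p^{x+j+1}e^{O(1)}$, and Stirling's formula gives
\[
\log t_j=x\log r+r\psi(w)+O(\log p),
\]
where
\[
\psi(w)=w-w\log w+(c+w)-(c+w)\log(c+w)
\]
and $0\log0=0$. The function $\psi$ is concave, with $\psi'(w)=-\log(w(c+w))$. Its maximum is therefore $\psi(1/u)=-f(c)$. Rounding $r/u$ to an integer changes $r\psi$ by $O(1)$, and the result follows.
\end{proof}

Fix $0<\varepsilon<1/2$ and let $p$ be large. For $0\le x\le(\rho-\varepsilon)\sqrt p$, Lemma~\ref{asymptotic} gives $V_p(x)>U_p(x)$, and so $T_p(x)>0$ by Lemma~\ref{split}. On the other hand, if $x$ is within distance one of $(\rho+\varepsilon)\sqrt p$ and $\sin\pi x=1$, then $T_p(x)<0$. Hence $\sigma_p=(\rho+o(1))\sqrt p$.

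In the definition of $\tau_k$, the choice $s=0$ now shows that the minimum is attained at some $s<4\sqrt k$ when $k$ is large. For all such $s$ we have $\sigma_{k-2s}=(\rho+o(1))\sqrt k$. This completes the proof of Theorem~\ref{main}. \qed

\medskip

For large $k$, the number $\tau_k$ is exactly best possible. Let $s$ attain the minimum and put $p=k-2s$. Then $\sigma_p<p$ is a zero of $T_p$, and it is not an integer because $T_p=V_p>0$ at the integers of $[0,p)$. Take a copy of $K_k$ and a new clique of size $p$. Join the new clique completely to $s$ vertices of $K_k$, and match it to $p$ others. The resulting graph is $k$-thick, and by (\ref{clique}) it has $s+\sigma_p=\tau_k$ as a chromatic root.

\section{An infinite family with dense chromatic roots}

Next we show that beyond the threshold there is essentially no further chromatic-root-free interval.

\begin{theorem}\label{dense}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds for all sufficiently large $k$. Every real number $z\ge(\rho+\varepsilon)\sqrt k$ whose distance from the nearest integer is at least $e^{-\delta\sqrt k}$ is a limit of real chromatic roots of $k$-connected $k$-thick graphs.
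\end{theorem}

We may assume that $\varepsilon<1/2$, and we take $\delta=f(\rho+\varepsilon)>0$. Adding a vertex adjacent to all others preserves $k$-connectivity and $k$-thickness, and moves each chromatic root up by one. It is therefore enough to prove density in the single interval
\[
J=[\,m+e^{-\delta\sqrt k},\ m+1-e^{-\delta\sqrt k}\,],\qquad m=\lfloor(\rho+\varepsilon)\sqrt k\rfloor.
\]
Our plan is to tie each vertex of a suitable graph to a central clique by a long chain of cliques. Such chains were analysed by Biggs \cite{Bi} using transfer matrices. Here we need only one eigenvalue ratio, namely
\[
\theta(x)=\frac{k\,T_{k-1}(x-2)}{T_k(x)}.
\]

\begin{lemma}\label{contract}
If $k$ is sufficiently large, then $T_k(x)\ne0$ and $0<\theta(x)<1/2$ for all $x\in J$.
\end{lemma}

\begin{proof}
For $x\in J$ we have $|\sin\pi x|\ge e^{-\delta\sqrt k}$. By Lemma~\ref{asymptotic}, each of the ratios $V_k(x)/U_k(x)$ and $V_{k-1}(x-2)/U_{k-1}(x-2)$ is $\exp(-2\delta\sqrt k+O(\log k))$. So Lemma~\ref{split} shows that $T_k(x)\ne0$ and that, uniformly on $J$,
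\[
\theta(x)=(1+o(1))\,\frac{k\,U_{k-1}(x-2)}{U_k(x)}.
\]
Put $r=\sqrt k$ and $c=x/r$, and write
\[
k\,U_{k-1}(x-2)=\int_1^\infty\frac{k}{y(y-1)}\;y^x\Bigl(1-\frac1y\Bigr)^ke^{-y}\,dy.
\]
The range $y\ge2r$ contributes at most $U_k(x)/3$. Since $u>c>3$, the integrand for $1<y<2r$ is at most
\[
ek\,r^xe^{r\phi(y/r)}\le ek\,r^xe^{r\phi(2)}.
\]
As $f(c)-\phi(2)\ge\phi(3)-\phi(2)>1/3$, this range contributes $o(U_k(x))$ by Lemma~\ref{asymptotic}.
\end{proof}

Fix $k$ as in Lemma~\ref{contract}, and let $z_1<z_2$ be points of $J$. We first need a graph $H$, of any connectivity, whose chromatic polynomial has opposite signs at $z_1$ and $z_2$. A special case of the construction in \cite[Lemma 10]{QZ} will do. Take a clique $\{u_1,\ldots,u_{A+B}\}$ and a further vertex $v$. For each $i$ add a new clique, of size $1$ if $i\le A$ and size $m$ otherwise, joined completely to both $u_i$ and $v$. Summing over the colour of $v$ gives
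\[
P(H,x)=(x)_{A+B}\,(x-2)^A\bigl((x-2)_m\bigr)^B\left(x+\frac A{x-2}-\frac{Bm}{m+1-x}\right).
\]
Only the last factor can vanish in $J$. The function $m(x-2)/(m+1-x)$ is positive and increasing on $J$, so we may choose $A/B$ strictly between its values at $z_1$ and $z_2$. After multiplying $A$ and $B$ by a large integer, the last factor is positive at $z_1$ and negative at $z_2$, as required.

Let $n=|V(H)|$. For $t\ge1$, we construct a graph $G_t$ starting from a clique $X_0$ of size $k$. For each vertex $w$ of $H$ take a separate chain of cliques $C_1,\ldots,C_t$, each consisting of $k$ {\em entrances} and $k$ {\em exits}. Match the entrances of $C_1$ to $X_0$ and the entrances of $C_{i+1}$ to the exits of $C_i$, and give the name $w$ to one exit of $C_t$. Finally, add the edges of $H$ between the named vertices.

The graph $G_t$ is $k$-thick by construction. It is also $k$-connected, because deleting fewer than $k$ vertices leaves an edge of every matching.

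To compute its chromatic polynomial, let $x$ be a large integer, fix a colouring of $X_0$, and ignore the edges of $H$ for the moment. Consider one clique $C_i$, and let $Z$ be the set of $k$ colours on the vertices to which its entrances are matched. By (\ref{clique}), the number of colourings of $C_i$ is the polynomial
\[
\lambda(x)=\Gamma(2k-x)\,T_k(x),
\]
whatever $Z$ may be. The number in which a specified exit has colour $\gamma$ is $-\Gamma(2k-x)\,T_k(x-1)$ if $\gamma\notin Z$, and $-\Gamma(2k-x)\,T_{k-1}(x-1)$ if $\gamma\in Z$. By (\ref{pascal}), the second number exceeds the first by $\lambda\theta/k$. As the counts for the $x$ colours add up to $\lambda$, the proportion of colourings in which the specified exit has colour $\gamma$ is
\[
\frac1x+\frac{\theta}{k}\Bigl([\gamma\in Z]-\frac kx\Bigr).
\]
Summing over the $k$ exits, we see that passing through a clique multiplies the expected value of $[\gamma\in Z]-k/x$ by $\theta$. So among the $\lambda^t$ colourings of a chain, the proportion in which the named vertex has colour $\gamma$ is
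\[
\alpha_t=\frac{1-\theta^t}{x}\qquad\text{or}\qquad\beta_t=\alpha_t+\frac{\theta^t}{k},
\]
according as $\gamma$ is absent from or present on $X_0$.

Now restore the edges of $H$, and classify its colourings by the set $S$ of vertices that receive a colour used on $X_0$. This gives
\[
\frac{P(G_t,x)}{(x)_k\,\lambda(x)^{tn}}=\sum_{S\subseteq V(H)}\beta_t^{|S|}\,\alpha_t^{\,n-|S|}\,P(H[S],k)\,P(H-S,x-k).
\]
Both sides are rational functions of $x$, so the identity remains valid on $J$, where the denominators do not vanish. By Lemma~\ref{contract}, both $\alpha_t$ and $\beta_t$ tend to $1/x$ on $J$ as $t\to\infty$. The right-hand side therefore tends to
\[
x^{-n}\sum_{S\subseteq V(H)}P(H[S],k)\,P(H-S,x-k)=x^{-n}P(H,x).
\]
For large $t$ it has opposite signs at $z_1$ and $z_2$, and so $G_t$ has a chromatic root in $(z_1,z_2)$. This proves Theorem~\ref{dense}. \qed

\section{Connectivity conditions}

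Two classical sufficient conditions for a hamiltonian cycle are that the connectivity is at least the independence number (Chv\'atal \& Erd\H os \cite{CE}), and that the graph is connected, claw-free and locally connected (Oberly \& Sumner \cite{OS}). Strengthened forms of both conditions control the real chromatic roots on as long an interval as we please.

\begin{theorem}\label{conn}
For all positive integers $a$ and $d$ there is an integer $\kappa$ with the following property. Suppose that either
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] $G$ is $\kappa$-connected and has independence number at most $a$; or
\item[(b)] $G$ is connected, has no induced $K_{1,a+1}$, and the neighbourhood of every vertex induces a $\kappa$-connected graph.
\end{enumerate}
Then the real chromatic roots of $G$ in $(-\infty,d]$ are $0,1,\ldots,d$, and each is simple.
\end{theorem}

Choose $k$ with $\tau_k>d$, and let $R$ be the three-colour Ramsey number $R(a+1,a+1,k)$. By Theorem~\ref{main} it suffices to show that $G$ is $k$-thick, and the next lemma lets us find the parts greedily.

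\begin{lemma}\label{extend}
Let $F$ be a $2R$-connected graph with independence number at most $a$, and let $W$ be a proper subset of $V(F)$ with $|W|\ge R$. Then some subset of $V(F)\setminus W$ is $k$-attached to $W$.
\end{lemma}

\begin{proof}
If fewer than $R$ vertices lie outside $W$, then any one of them has at least $R$ neighbours in $W$. These neighbours contain a clique $L$ of size $k$, and we take $Y=\emptyset$.

Otherwise there is a matching of size $R$ between $W$ and its complement, for if not then K\"onig's theorem would give a cutset of size less than $R$. Colour a pair of matching edges red if their ends in $W$ are non-adjacent. Colour each remaining pair blue if the ends outside $W$ are non-adjacent, and green otherwise. There is no red or blue set of size $a+1$, so there is a green set of size $k$. Its edges form a matching between a clique in $W$ and a clique outside $W$.
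\end{proof}

Take $\kappa\ge2R$ so large that every graph with more than $\kappa$ vertices and independence number at most $a$ contains a clique of size $R$. In case (a), let $X_0$ be such a clique and apply Lemma~\ref{extend} repeatedly to see that $G$ is $k$-thick.

In case (b), every neighbourhood $N(v)$ satisfies (a), and so induces a $k$-thick graph. Let $W$ be a maximal set that contains some neighbourhood and induces a $k$-thick graph. Suppose that $N(v)\subseteq W$ and $w\in N(v)$. Then $w$ has at least $\kappa$ neighbours in $N(v)$, so $|N(w)\cap W|\ge R$. Lemma~\ref{extend}, applied to $G[N(w)]$, and the maximality of $W$ now give $N(w)\subseteq W$. Since $G$ is connected, it follows that $W=V(G)$. This proves Theorem~\ref{conn}. \qed

\medskip

The prisms have independence number two, so even for $a=2$ any admissible $\kappa$ is at least $(1-o(1))(d/\rho)^2$.

\section{Questions and Conjectures}

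Lemma~\ref{identify} works because identification cannot shrink a clique, and we have no substitute for it in graphs without large cliques. The conclusion of Theorem~\ref{main} cannot hold unchanged for all highly connected graphs, since a bipartite graph has no chromatic root at any integer greater than one. However, Woodall \cite{W} showed that when $n$ is much larger than $m$, the graph $K_{m,n}$ has real chromatic roots very close to each integer from $2$ to $m/2$. This suggests that the roots of highly connected graphs can move only slightly away from the integers.

\begin{conjecture}
For every $\varepsilon>0$ and all sufficiently large $k$, every real chromatic root of a $k$-connected graph below $(\rho-\varepsilon)\sqrt k$ lies within $\varepsilon$ of an integer.
\end{conjecture}

Theorem~\ref{dense} shows that $\rho$ cannot be replaced by any larger constant. In the first interval of interest we would expect more, namely that Jackson's original conjecture becomes true once the connectivity is raised.

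\begin{question}
Is there a $k$ such that no $k$-connected non-bipartite graph has a chromatic root in $(1,2)$? Does $k=4$ suffice?
\end{question}

Finally, our proof of Theorem~\ref{dense} breaks down very close to an integer, where the term $V_p$ in Lemma~\ref{split} dominates once more.

\begin{question}
Let $j$ be an integer with $(\rho+\varepsilon)\sqrt k<j<k/3$. For large $k$, is $j$ a limit of non-integer real chromatic roots of $k$-connected graphs?
\end{question}

\end{document}
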